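\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hH}{\widehat H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bet}{\boldsymbol\eta}

\begin{document}
\title{\bf A necessary and sufficient condition for the well-posedness\\ of the linearized problem for MHD contact discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
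\maketitle

\begin{abstract}
We study the linearized problem for contact discontinuities in ideal compressible magnetohydrodynamics (MHD) without assuming that the magnetic field is transversal to the discontinuity. In particular, closed surfaces are allowed. We prove that the 3D problem is well-posed in $L^2$ if and only if at each point, uniformly, either the field is transversal or the jump of the normal derivative of the total pressure satisfies the Rayleigh-Taylor sign condition. In 2D the sign condition is required only where the field vanishes. If in 3D the sign is reversed at a point of quadratic tangency, then generic smooth data admit no solution. For transversal fields we also obtain well-posedness in $H^1$, in 2D and 3D, with no sign condition and for a general equation of state.
\end{abstract}

\section{Introduction}

Smooth flows of an ideal compressible plasma in $\R^d$, with $d=3$ or, for planar flows, $d=2$, obey the equations
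\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\frac1{\rho c^2}\frac{{\rm d}p}{{\rm d}t}+\dv v=0,&&\rho\frac{{\rm d}v}{{\rm d}t}-H\cdot\nabla H+\nabla q=0,\\
&\frac{{\rm d}H}{{\rm d}t}-H\cdot\nabla v+H\dv v=0,\qquad&&\frac{{\rm d}S}{{\rm d}t}=0
\end{aligned}\right.
\end{equation}
and the constraint $\dv H=0$. The unknown $U=(p,v,H,S)$ consists of the pressure, the velocity, the magnetic field and the entropy. Further, $\rho=\rho(p,S)>0$ is the density, $c^2=1/\rho_p>0$, $q=p+\frac12|H|^2$ is the total pressure, and ${\rm d}/{\rm d}t=\partial_t+v\cdot\nabla$.

Let a surface $\Gamma(t)$ separate two regions $\Omega^\pm(t)$ of smooth flow. We denote by $n$ its unit normal pointing into $\Omega^+(t)$ and write $[u]=u^+-u^-$ and $H_n=H\cdot n$. If no mass crosses $\Gamma(t)$, the surface moves with the plasma and the Rankine-Hugoniot conditions are (see \cite{LL})
\begin{equation}\label{RH}
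[v_n]=0,\qquad [H_n]=0,\qquad [q]\,n=H_n[H],\qquad H_n[v]=0 .
\end{equation}
If $H_n\ne0$ on a dense subset of $\Gamma(t)$, they give $[p]=0$, $[v]=0$, $[H]=0$, while $\rho$ and $S$ may jump. This is a {\it contact discontinuity}.

Morando, Trakhinin and Trebeschi \cite[Theorem 3.1]{MTT1} proved that the problem linearized about a nonplanar contact discontinuity is well-posed in $H^1$. They assumed that $d=2$, that the gas is polytropic, that the field is transversal,
\begin{equation}\label{transv}
|H_n|\ge\kappa>0\quad\mbox{on }\Gamma(t),
\end{equation}
and that the Rayleigh-Taylor sign condition holds, which in our notation reads $[\partial_np]\ge\epsilon>0$. They left the 3D case open and conjectured that Rayleigh-Taylor instability is tied to the failure of the sign condition. The nonlinear 2D problem was solved under the same hypotheses in \cite{MTT2}. Trakhinin and Wang \cite{TW} treated the linearized and nonlinear 3D problems with surface tension. Wang and Xin \cite{WX} then proved nonlinear local existence for a polytropic gas, in 2D and 3D, with neither surface tension nor a sign condition. Their key observation is that a transversal field controls the trace of the flow map.

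All these results rest on \eqref{transv}. This condition {\it fails for every closed surface}, because $\dv H=0$ forces $\int_\Gamma H_n=0$. It thus excludes any bounded cloud or bubble of plasma. At the zeros of $H_n$ the boundary matrix changes rank, so that the usual theory of characteristic boundaries does not apply either (see \cite{Rauch}).

In this paper we drop \eqref{transv} and determine exactly when the linearized problem is well-posed in $L^2$ (Theorem \ref{t1}). For a compact surface the condition is
\[
[\partial_nq]>0\ \mbox{ wherever }H_n=0\quad(d=3),\qquad\qquad
[\partial_nq]>0\ \mbox{ wherever }H=0\quad(d=2).
\]
Nothing is assumed about the structure of these zero sets. If $[\partial_nq]<0$ at a point of quadratic tangency in 3D, the problem is ill-posed whatever loss of derivatives is allowed (Theorem \ref{t3}). So the instability anticipated in \cite{MTT1} does occur, but it is located at the points of tangency and is governed by the total pressure. Under \eqref{transv} we obtain the $H^1$ estimate of \cite{MTT1} without the other three restrictions listed above (Theorem \ref{t2}). This last statement is a linear counterpart of \cite{WX}, for arbitrary source terms and for basic states that need not solve \eqref{mhd}.

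We use the displacement formulation of linearized MHD from \cite{BFKK,FR}. The treatment of boundary terms containing the factor $H_n$ follows the idea of \cite{WX}. The proofs of ill-posedness combine wave packets elongated along field lines with logarithmic convexity \cite{KP} and Mizohata's microlocal energy method \cite{Miz}. We do not study the nonlinear problem, and two further limitations are stated in Remark \ref{rlim}.

Section \ref{s2} contains the linearized problem and the main results. In Section \ref{s3} we pass to a second-order system in a fixed domain. Sections \ref{s4} and \ref{s5} are devoted to well-posedness in $L^2$ and $H^1$. In Section \ref{s6} we prove that our condition is necessary, and in Section \ref{s7} we prove nonexistence.

\section{Linearized problem and main results}\label{s2}

\subsection{Basic state}

Let $\Gamma(t)$, $0\le t\le T$, be a smooth family of hypersurfaces separating $\R^d$ into open sets $\Omega^\pm(t)$. They are either compact, or graphs $x_1=\hat\varphi(t,x')$ with $\hat\varphi$ bounded together with all its derivatives. We denote by $\Gamma_T$ the space-time surface and by $\Omega_T$ its complement in $(0,T)\times\R^d$. Thus the norm of $H^l(\Omega_T)$ is taken on the two sides separately. A function {\it vanishes in the past} in a Sobolev space if its extension by zero to $t<0$ has the same regularity.

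By a {\it coefficient} we mean a function that is smooth on each side of the surface, or on the surface itself, and bounded with all its derivatives. The symbol $\ell(\cdot)$ denotes a linear combination of its arguments with such coefficients.

The basic state $\widehat U=(\hat p,\hat v,\hH,\widehat S)$ and the functions $\hat\rho$ and $\widehat K=\hat\rho\hat c^2$ are coefficients. With $D=\partial_t+\hat v\cdot\nabla$, we assume that
\begin{gather}
\inf\hat\rho>0,\qquad\inf\widehat K>0,\label{b1}\\
[\hat p]=0,\quad[\hat v]=0,\quad[\hH]=0,\quad\Gamma(t)\mbox{ moves with the velocity }\hat v,\label{b2}\\
D\hH=\hH\cdot\nabla\hat v-\hH\dv\hat v,\label{b3}\\
[\partial_n\hat v]=\mu\hH\quad\mbox{for some coefficient }\mu\mbox{ on }\Gamma_T.\label{b4}
\end{gather}
As in \cite{MTT1}, the other MHD equations need not hold. On $\Gamma_T$ we set
\[
a=[\partial_n\hat q]=[\partial_n\hat p]+\hH\cdot[\partial_n\hH],\qquad
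\omega=\begin{cases}|\hH_n|&\mbox{if }d=3,\\ |\hH|&\mbox{if }d=2.\end{cases}
\]

\begin{remark}\label{rmu}
The jump of \eqref{b3} is $\hH_n[\partial_n\hat v]=[\dv\hat v]\hH$. Hence \eqref{b4} is automatic under \eqref{transv}. It is also automatic if $\hH_n\neq0$ on a dense set and either $\inf_{\Gamma_T}|\hH|>0$ or $[\dv\hat v]=0$. The last equality holds for polytropic flows and is assumed in \cite{MTT1}, where therefore $\mu=0$.
\end{remark}

\subsection{Linearized problem}

From now on $U=(p,v,H,S)$ is the Eulerian perturbation, that is, Alinhac's good unknown, and $\varphi$ is the normal displacement of the front. Put $A_0={\rm diag}(1/\widehat K,\hat\rho I_d,I_d,1)$,
\[
\cA(\nu)U=\bigl(v\cdot\nu,\ (p+\hH\cdot H)\nu-(\hH\cdot\nu)H,\ (v\cdot\nu)\hH-(\hH\cdot\nu)v,\ 0\bigr),
\]
and $\cA(\nabla)=\sum_j\cA(e_j)\partial_j$. Linearizing \eqref{mhd} and \eqref{RH} and adding source terms, we get
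\begin{gather}
A_0DU+\cA(\nabla)U+\mathcal CU=f\quad\mbox{in }\Omega_T,\label{l1}\\
\cA(n)\bigl([U]+\varphi[\partial_n\widehat U]-g\bigr)=0,\qquad
D\varphi-v_n^+-\varphi\,n\cdot\partial_n\hat v^+=g_0\quad\mbox{on }\Gamma_T,\label{l2}\\
(U,\varphi)=0\quad\mbox{for }t<0.\label{l3}
\end{gather}
The form of the matrix $\mathcal C$ plays no role, and we allow it to be any coefficient.

Where $\hH_n\ne0$, the kernel of $\cA(n)$ is $\{p=0,\ v=0,\ H_\tau=0\}$, with $H_\tau$ the tangential part of $H$. There \eqref{l2} prescribes the jumps of $p$, $v$ and $H_\tau$. For the basic states of \cite{MTT1}, problem \eqref{l1}--\eqref{l3} is the linearized problem of that paper written before straightening the front. The front perturbation used there equals $(1+|\nabla'\hat\varphi|^2)^{1/2}\varphi$.

We first define solutions for $g=0$, $g_0=0$. The {\it displacement} $\xi$ is determined on each side by
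\begin{equation}\label{xi}
D\xi-\xi\cdot\nabla\hat v=v,\qquad\xi|_{t=0}=0 .
\end{equation}
Recall that a field with $\xi,\dv\xi\in L^2(\R^d)$ has a normal trace $\xi_n\in H^{-1/2}_{\rm loc}$, defined by Green's formula.

\begin{definition}\label{def}
A pair $(U,\varphi)\in L^2(\Omega_T)\times L^2(\Gamma_T)$ is a {\it weak solution} if the following holds, with test functions that need not vanish at $t=0$.
\begin{itemize}
\item[(i)] The equations for $p,H,S$ in \eqref{l1} hold on each side in the sense of distributions.
\item[(ii)] The distributions $\dv\xi$ and $\hH\cdot\nabla\xi$, taken in the whole space, belong to $L^2$, and $\xi_n=\varphi$.
\item[(iii)] The equation for $v$ holds in the whole space in the sense of distributions, with the term $\varphi\,(an-\hH_n[\partial_n\hH])\,\delta_{\Gamma(t)}$ added to its left-hand side.
\end{itemize}
It is an {\it energy solution} if moreover, for almost every $t$, the field $\xi(t)$ lies in the closure of $C_0^\infty(\R^d)$ for the norm $\|(\xi,\dv\xi,\hH\cdot\nabla\xi)\|_{L^2(\R^d)}+\|\xi_n\|_{L^2(\Gamma(t))}$.
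\end{definition}

These distributions make sense because $\hat v$ and $\hH$ are Lipschitz and $D$ is tangent to $\Gamma_T$. For $H^1$ functions both notions agree with \eqref{l1}--\eqref{l3}; see Proposition \ref{pH1}.

If $(g,g_0)\in H^{l+1/2}(\Gamma_T)$, $l=0$ or $1$, vanishes in the past, there is $\widetilde U\in H^{l+1}(\Omega_T)$, vanishing in the past, with
\begin{equation}\label{lift}
[\widetilde U]=g,\qquad\tilde v_n^+=-g_0,\qquad\|\widetilde U\|_{H^{l+1}(\Omega_T)}\le C\|(g,g_0)\|_{H^{l+1/2}(\Gamma_T)}.
\end{equation}
We then apply Definition \ref{def} to $(U-\widetilde U,\varphi)$, with $f$ changed accordingly. By Proposition \ref{pH1}, the choice of $\widetilde U$ is immaterial.

\subsection{Main results}

\begin{theorem}\label{t1}
Let $d=2$ or $3$, and let the basic state satisfy \eqref{b1}--\eqref{b4}. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] There is $\epsilon>0$ such that
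\begin{equation}\label{RT}
\max\{a,\omega\}\ge\epsilon\quad\mbox{at each point of }\Gamma_T .
\end{equation}
\item[\rm(b)] Problem \eqref{l1}--\eqref{l3} with $g=0$, $g_0=0$ has an energy solution for each $f\in L^2(\Omega_T)$, and there is a constant $C$ such that all energy solutions satisfy, for almost every $t$,
\begin{equation}\label{est0}
\|U(t)\|_{L^2(\R^d)}+\|\varphi(t)\|_{L^2(\Gamma(t))}\le C\int_0^t\|f(t')\|_{L^2(\R^d)}\,dt'.
\end{equation}
\end{itemize}
If \eqref{RT} holds, then for all $f\in L^2(\Omega_T)$ and all $(g,g_0)\in H^{1/2}(\Gamma_T)$ vanishing in the past there is a unique energy solution. It is continuous in $t$ with values in $L^2$, and
\[
\sup_{t\le T}\bigl(\|U(t)\|_{L^2}+\|\varphi(t)\|_{L^2}\bigr)\le C\bigl(\|f\|_{L^2(\Omega_T)}+\|(g,g_0)\|_{H^{1/2}(\Gamma_T)}\bigr).
\]
\end{theorem}

\begin{theorem}\label{t2}
Let $d=2$ or $3$, let $\Gamma(t)$ be a graph, let \eqref{b1}--\eqref{b3} hold, and let $|\hH_n|\ge\kappa>0$ on $\Gamma_T$. For all $f\in H^1(\Omega_T)$ and $(g,g_0)\in H^{3/2}(\Gamma_T)$ vanishing in the past, problem \eqref{l1}--\eqref{l3} has a unique solution in $H^1(\Omega_T)\times H^1(\Gamma_T)$, and
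\[
\|U\|_{H^1(\Omega_T)}+\|\varphi\|_{H^1(\Gamma_T)}\le C\bigl(\|f\|_{H^1(\Omega_T)}+\|(g,g_0)\|_{H^{3/2}(\Gamma_T)}\bigr).
\]
\end{theorem}

The constants depend on $T$, on $\epsilon$ or $\kappa$, on the surface, on the bounds in \eqref{b1} and on finitely many derivatives of the coefficients. Unlike \cite{MTT1}, we do not count these derivatives. No lower bound for $|\hH_n|$ enters Theorem \ref{t1}.

A point of $\Gamma(t)$ is a {\it fold} if there $\hH_n=0$ and $\hH\cdot\nabla_\Gamma\hH_n\ne0$. This means that the field line has exactly quadratic contact with the surface.

\begin{theorem}\label{t3}
Let $d=3$, let \eqref{b1}--\eqref{b4} hold, and let $a<0$ at some fold of $\Gamma(0)$. Let $\mathcal F$ be the Fr\'echet space of source terms that belong to every $H^l(\Omega_T)$ and vanish in the past. For all $f$ outside a meagre subset of $\mathcal F$, problem \eqref{l1}--\eqref{l3} with $g=0$, $g_0=0$ has no weak solution on any interval $[0,T']$, $0<T'\le T$.
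\end{theorem}

\begin{remark}
For an exact solution of \eqref{mhd} one has $a=-[\hat\rho]\,n\cdot D\hat v$. Here is an example for a polytropic gas with exponent $\gamma$. Let $\ddot R=R^{2-3\gamma}$, $R(0)=1$, $y=x/R(t)$, $\Omega^-(t)=\{|y|<1\}\subset\R^3$, and
\[
\hat v=\dot Ry,\quad\hH=R^{-2}e_3,\quad\hat\rho=R^{-3}\rho^\pm,\quad\hat p=R^{-3\gamma}\bigl(p_0+\tfrac12\rho^\pm(1-|y|^2)\bigr),
\]
with constants $\rho^\pm>0$ and $p_0$ large. This solves \eqref{mhd} and \eqref{RH} for $|y|<2$. Outside this ball we cut off $\hat v$ and $\hat p$ to constants and continue $\hH$ by \eqref{b3}. The equator consists of folds, and $a=R^{-3\gamma-1}(\rho^--\rho^+)$. The linearized problem is therefore well-posed if and only if $\rho^->\rho^+$, and Theorem \ref{t3} applies if $\rho^-<\rho^+$.
\end{remark}

\begin{remark}\label{rlim}
Every weak solution is an energy solution if $\inf\omega>0$ (Lemma \ref{lbd}), and also if $d=3$, $\Gamma(0)$ is compact and all its points of tangency are folds (Proposition \ref{pfold}). We do not know whether this is true for arbitrary tangencies. Also, if \eqref{RT} fails but the hypothesis of Theorem \ref{t3} is not met, we prove only that (b) fails. Estimates with a loss of derivatives are not excluded in that case.
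\end{remark}

In view of \eqref{lift}, we take $g=0$ and $g_0=0$ in all the proofs.

\section{Reduced problem in a fixed domain}\label{s3}

We often use Friedrichs' lemma: if $\mathcal J_\varepsilon$ is a mollifier, $A$ is bounded and Lipschitz, and $u\in L^2$, then $[\mathcal J_\varepsilon,A]\partial u\to0$ and $\partial[\mathcal J_\varepsilon,A]u\to0$ in $L^2$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2$ norms and products at a fixed time, in the volume or on the surface.

\subsection{Lagrangian coordinates}

Let $\partial_t\Phi=\hat v(t,\Phi)$ and $\Phi(0,y)=\Phi_0(y)$. We take $\Phi_0$ to be the identity, except in Section \ref{s5}, where it is a diffeomorphism such that $\nabla\Phi_0$ and $(\nabla\Phi_0)^{-1}$ are continuous coefficients. In the variables $y$ the surface $\Gamma$ and the domains $\Omega^\pm$ are fixed, and $D$ becomes $\partial_t$, also denoted by a dot. From now on $n$ is the normal to $\Gamma$ and $n_t$ the normal to $\Gamma(t)$. The subscript $n$ on an Eulerian vector still refers to $n_t$. Coefficients given on $\Gamma$, including $n$, are extended smoothly to $\R^d$.

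Put $F=\nabla_y\Phi$ and $J=\det F$. Equation \eqref{b3} says that $JF^{-1}\hH$ does not depend on $t$. Hence
\[
\hH=\lambda FB,\qquad\hH\cdot\nabla_x=\lambda B\cdot\nabla_y,
\]
where $B=B(y)$ is a continuous coefficient and $\lambda,\lambda^{-1}$ are scalar coefficients. Set $\omega_0=|B_n|$ if $d=3$ and $\omega_0=|B|$ if $d=2$. This function is comparable with $\omega$.

The matrix $F$ may jump across $\Gamma$. By \eqref{b4},
\[
\partial_t\bigl((F^-)^{-1}F^+\bigr)=(F^-)^{-1}[\nabla\hat v]F^+=\mu\lambda^-B\otimes(F^+)^Tn_t .
\]
Since $(F^+)^Tn_t$ is parallel to $n$, we get $(F^-)^{-1}F^+=I_d+\nu B\otimes n$, where $\nu$ is a coefficient and $1+\nu B_n=J^+/J^-$. Choose a vector coefficient $m$, supported near $\Gamma$, such that $m=0$ in $\Omega^+$, $m^-=\nu n$ on $\Gamma$, and $\inf(1+m\cdot B)>0$. Then
\[
G=F(I_d+B\otimes m)
\]
is invertible and continuous across $\Gamma$. (If $\mu=0$, one simply takes $G=F$.) Our main unknown is $\eta=G^{-1}\xi$. By \eqref{xi},
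\begin{equation}\label{veta}
v=F\partial_t(F^{-1}\xi)=G\dot\eta+\lambda^{-1}(\dot m\cdot\eta)\hH .
\end{equation}

Introduce the time-independent operators
\[
\cB\eta=(\dv\eta,\ B\cdot\nabla\eta),\qquad\cT\eta=(\cB\eta,\ \eta_n|_\Gamma),
\]
and the space $\mathcal K=L^2(\R^d)^{1+d}\times L^2(\Gamma)$. Let $\cV_{\max}=\{\eta\in L^2:\cT\eta\in\mathcal K\}$, with the graph norm, and let $\cV$ be the closure of $C_0^\infty(\R^d)$ in it. By Friedrichs' lemma, if $\eta,\cB\eta\in L^2$, the cut-off mollifications of $\eta$ converge in the norm $\|\eta\|+\|\cB\eta\|$. In particular,
\begin{equation}\label{cont}
\zeta\mbox{ continuous with compact support and }\cB\zeta\in L^2\quad\Longrightarrow\quad\zeta\in\cV .
\end{equation}

For $z=G\zeta$ the chain rule gives, on each side,
\begin{equation}\label{chain}
(-\dv_xz,\ \hH\cdot\nabla_xz-\hH\dv_xz)=\mathsf E\,\cB\zeta+\ell(\zeta),
\end{equation}
where
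\[
\mathsf E(b_0,b')=\bigl(-b_0-m\cdot b',\ \lambda Gb'-(b_0+m\cdot b')\hH\bigr)
\]
is invertible. Also $z\cdot n_t=\zeta_n/|G^{-T}n|$ on $\Gamma$. Since $G$ and $\Phi$ are Lipschitz, these formulas hold globally for Lipschitz fields, and they extend by density. Thus (ii) in Definition \ref{def} means that $\eta\in L^2(0,T;\cV_{\max})$ and $\eta_n=|G^{-T}n|\varphi$. Energy solutions are those with $\eta\in L^2(0,T;\cV)$.

\begin{proposition}\label{pH1}
A pair $(U,\varphi)\in H^1(\Omega_T)\times H^1(\Gamma_T)$ vanishing in the past solves \eqref{l1}, \eqref{l2} if and only if it is a weak solution. It is then an energy solution.
\end{proposition}

\begin{proof}
Since $Dn_t=-(\nabla\hat v^+)^Tn_t+(n_t\cdot\partial_n\hat v^+)n_t$, the function $\xi_n^+$ satisfies the second equation in \eqref{l2}. That equation is therefore equivalent to $\varphi=\xi^+_n$. Given this, \eqref{xi} yields
\[
\partial_t\bigl((F^-)^{-1}[\xi]\bigr)=(F^-)^{-1}\bigl([v]+\varphi[\partial_n\hat v]\bigr).
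\]
The first and third blocks of the first condition in \eqref{l2} say that $[v]+\varphi[\partial_n\hat v]$ is tangent to $\Gamma(t)$ and vanishes where $\hH_n\neq0$. The flow preserves tangent vectors and the set $\{\hH_n\ne0\}$. So these blocks are equivalent to $[\xi_n]=0$ and $\hH_n[\xi]=0$, that is, to (ii). The second block is equivalent to (iii) by Green's formula.

Finally, $n\cdot\eta(t)\in H^1(\R^d)$. By Friedrichs' lemma $n\cdot\mathcal J_\varepsilon\eta\to n\cdot\eta$ in $H^1$, so $\eta(t)\in\cV$.
\end{proof}

\subsection{Boundary terms of lower order}

\begin{lemma}\label{lbd}
Let $\beta$ be a vector coefficient on $\Gamma$ and $\Lambda$ a constant. There are matrix coefficients $R_1,R_2$ such that for $\eta\in\cV_{\max}$ and $\zeta\in C_0^\infty$
\begin{equation}\label{sub}
\int_\Gamma\eta_n\bigl(B_n\,\beta\cdot\zeta-\Lambda\omega_0^2\zeta_n\bigr)
=\langle R_1\eta,\cB\zeta\rangle+\langle R_2(\eta,\cB\eta),\zeta\rangle .
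\end{equation}
If $\eta\in\cV_{\max}$ and $\omega_0\ge c>0$ on $\Gamma\cap\operatorname{supp}\eta$, then $\eta\in\cV$.
\end{lemma}

\begin{proof}
Under mollification $\eta_n$ converges in $H^{-1/2}_{\rm loc}$, so it suffices to prove \eqref{sub} for smooth $\eta$. For any matrix coefficient $A$, the expression
\[
\int_\Gamma B_n\,A\eta\cdot\zeta=-\int_{\Omega^+}\dv\bigl(B\,(A\eta\cdot\zeta)\bigr)
\]
has the required form. This settles the case $d=3$.

For $d=2$ put $B\times\eta=B_1\eta_2-B_2\eta_1$. Then
\[
\nabla(B\times\eta)=(B\cdot\nabla\eta_2-B_2\dv\eta,\ B_1\dv\eta-B\cdot\nabla\eta_1)+\ell(\eta).
\]
Hence $\int_\Gamma(B\times\eta)(B\times\zeta)=-\int_{\Omega^+}\dv\bigl(n(B\times\eta)(B\times\zeta)\bigr)$ also has the required form. On $\Gamma$ we have $B\times\eta=B_n\eta_\tau-B_\tau\eta_n$. So $|B|^2\eta_n\zeta_n$ differs from $(B\times\eta)(B\times\zeta)$ by a term $B_nA\eta\cdot\zeta$, and \eqref{sub} follows.

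In particular, $\|\omega_0\zeta_n\|^2\le C\|\zeta\|(\|\zeta\|+\|\cB\zeta\|)$ for $\zeta\in C_0^\infty$. Applied to differences of cut-off mollifications of $\eta$, this gives the last assertion.
\end{proof}

\subsection{The second-order system}

Put
\[
\sigma=J\mathsf E^T(p,H),\qquad Q=J\mathsf E^T{\rm diag}(\widehat K,I_d)\,\mathsf E,\qquad M=J\hat\rho\,G^TG .
\]
The matrices $Q$ and $M$ are symmetric and uniformly positive definite. The last term in \eqref{veta} is parallel to $\hH$. On each side its divergence and its derivative along $\hH$ are therefore of the form $\ell(\eta,\cB\eta)$. By \eqref{chain}, condition (i) becomes
\begin{equation}\label{sig}
\dot\sigma=Q\cB\dot\eta+\ell(U,\eta,\cB\eta)+\ell(f),\qquad\dot S=\ell(U)+\ell(f).
\end{equation}
Testing (iii) with $z=G\zeta$ and using \eqref{chain} again, we get
\begin{equation}\label{mom}
\frac d{dt}\langle M\dot\eta,\zeta\rangle+\langle\sigma,\cB\zeta\rangle+\int_\Gamma\eta_n(\alpha\zeta_n+B_n\,\beta\cdot\zeta)=\langle\ell(U,\eta)+\ell(f),\zeta\rangle .
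\end{equation}
Here $\beta$ is a coefficient and $\alpha=J^+a/|G^{-T}n|$.

Fix a constant $\Lambda\ge0$, take $R_1$ from Lemma \ref{lbd}, and set
\[
\cQ={\rm diag}(Q,\ \alpha+\Lambda\omega_0^2),\quad r=\sigma+R_1\eta-Q\cB\eta,\quad w=(r,S),\quad Y=(\eta,\dot\eta,\cB\eta,w).
\]
We regard $r$ as an element of $\mathcal K$ with zero boundary component. Then $U=\ell(Y)$, and by \eqref{sub}--\eqref{mom} the problem is equivalent to the {\it reduced problem}
\begin{equation}\label{red}
\partial_t(M\dot\eta)+\cT^*(\cQ\cT\eta+r)=\ell(Y)+\ff_1,\qquad\dot w=\ell(Y)+\ff_2,\qquad Y=0\mbox{ for }t<0 .
\end{equation}
Here $\cT^*\Sigma$ is the functional $\zeta\mapsto\langle\Sigma,\cT\zeta\rangle$ on $C_0^\infty$, and hence on $\cV$. If $f=(f_p,f_v,f_H,f_S)$, then
\[
\ff_1=JG^Tf_v,\qquad\ff_2=\bigl(J\mathsf E^T(\widehat Kf_p,f_H),\,f_S\bigr).
\]
So $f\mapsto\ff=(\ff_1,\ff_2)$ is multiplication by an invertible coefficient.

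We use the norm
\[
\cN=\cN[\eta]=\|\eta\|+\|\dot\eta\|+\|\cT\eta\| .
\]
Clearly $\|U\|+\|\varphi\|\le C(\cN+\|w\|)$. Conversely, $\|\eta\|\le C\int_0^t\|U\|$ and $\|\dot\eta\|+\|\cB\eta\|\le C(\|U\|+\|\eta\|+\|r\|)$, while $r$ is estimated from its equation by Gronwall's lemma. Therefore \eqref{est0} is equivalent to
\begin{equation}\label{est1}
\cN(t)+\|w(t)\|\le C\int_0^t\|\ff\|\,dt'.
\end{equation}

\section{Energy a priori estimate and existence of solutions}\label{s4}

The next lemma does not require the boundary entry of $\cQ$ to be positive.

\begin{lemma}\label{len}
Let $\eta\in L^2(0,T;\cV)\cap H^1(0,T;L^2)$, $r\in H^1(0,T;\mathcal K)$ and $h\in L^2(0,T;L^2)$ vanish in the past and satisfy
\begin{equation}\label{abs}
\partial_t(M\dot\eta)+\cT^*(\cQ\cT\eta+r)=h\quad\mbox{for }t<T .
\end{equation}
Then
\[
E=\langle M\dot\eta,\dot\eta\rangle+\langle\cQ\cT\eta+2r,\cT\eta\rangle,\qquad I=\langle M\dot\eta,\eta\rangle
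\]
agree almost everywhere with absolutely continuous functions vanishing at $t=0$, and
\begin{gather}
|E'|\le C\cN\bigl(\cN+\|h\|+\|\dot r\|\bigr),\label{E}\\
I'=2\langle M\dot\eta,\dot\eta\rangle-E+\langle r,\cT\eta\rangle+\langle h,\eta\rangle,\label{I}\\
\cN^2\le C\bigl(\max\{E,0\}+\|\eta\|^2+\|\eta_n\|^2+\|r\|^2\bigr).\label{NE}
\end{gather}
\end{lemma}

\begin{proof}
If $\eta$ is smooth in $t$ with values in $\cV$, we test \eqref{abs} with $\eta$ and $\dot\eta$. This gives \eqref{I} and
\[
E'=-\langle\dot M\dot\eta,\dot\eta\rangle+\langle\dot\cQ\cT\eta,\cT\eta\rangle+2\langle h,\dot\eta\rangle+2\langle\dot r,\cT\eta\rangle .
\]
In general, let $\mathcal J_\varepsilon$ be a mollifier in $t$ with kernel supported in $t>0$. Then $\mathcal J_\varepsilon\eta$ solves \eqref{abs} with
\[
r_\varepsilon=\mathcal J_\varepsilon r+[\mathcal J_\varepsilon,\cQ]\cT\eta,\qquad h_\varepsilon=\mathcal J_\varepsilon h-\partial_t[\mathcal J_\varepsilon,M]\dot\eta .
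\]
By Friedrichs' lemma $(r_\varepsilon,\dot r_\varepsilon,h_\varepsilon)\to(r,\dot r,h)$ in $L^2$, so both identities pass to the limit. Inequality \eqref{NE} follows from the positivity of $M$ and $Q$.
\end{proof}

\begin{lemma}\label{lgr}
In Lemma \ref{len} suppose that $\cQ\ge c>0$. Let $r$ be a component of a function $w$, of class $H^1$ in $t$, with $w(0)=0$. If $\|h\|+\|\dot w\|\le C(\cN+\|w\|)+\mathfrak g(t)$, then $\cN(t)+\|w(t)\|\le C\int_0^t\mathfrak g\,dt'$.
\end{lemma}

\begin{proof}
For large $C_1$ the function $\mathcal E=E+C_1(\|\eta\|^2+\|w\|^2)$ is comparable with $(\cN+\|w\|)^2$. By \eqref{E}, $\mathcal E'\le C\mathcal E+C\mathfrak g\sqrt{\mathcal E}$, and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}: sufficiency]
By \eqref{RT} we can choose $\Lambda$ so large that $\alpha+\Lambda\omega_0^2\ge c>0$. Then $\cQ\ge c>0$, and Lemma \ref{lgr} gives \eqref{est1} for every energy solution. Uniqueness follows.

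For existence we use Galerkin's method. Take an increasing sequence of finite-dimensional subspaces with dense union in $\cV$. Seek $\eta$ in one of them, test the first equation in \eqref{red} with its elements, and keep the second equation unchanged. This is a linear ordinary differential equation with bounded operator coefficients. The proofs of Lemmas \ref{len} and \ref{lgr} apply to it, so \eqref{est1} holds uniformly. A weak-$*$ limit of the approximations is an energy solution.

Suppose in addition that $\dot\ff\in L^2$ and $\ff(0)=0$. Differentiate the Galerkin system in $t$. Then $\dot\eta$ satisfies the Galerkin form of \eqref{abs}, with zero initial data and with
\[
r_1=\dot r+\dot\cQ\cT\eta,\qquad h_1=\partial_t\bigl(\ell(Y)+\ff_1-\dot M\dot\eta\bigr).
\]
Apply Lemma \ref{lgr} with $w_1=(r_1,\dot S)$ and $\mathfrak g=C(\cN[\eta]+\|w\|+\|\dot\ff\|)$, and pass to the limit. We obtain
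\begin{equation}\label{estt}
\cN[\dot\eta](t)+\|\dot w(t)\|\le C\int_0^t\bigl(\|\ff\|+\|\dot\ff\|\bigr)\,dt'.
\end{equation}
For such $\ff$ the pair $(Y,\eta_n)$ is thus continuous in $t$. By density and \eqref{est1}, this is true for all $\ff\in L^2$. The assertions about nonzero boundary data follow from \eqref{lift} with $l=0$.
\end{proof}

\section{Well-posedness in $H^1$ for a transversal field}\label{s5}

We prove Theorem \ref{t2}. Condition \eqref{b4} holds by Remark \ref{rmu}, and \eqref{RT} is obvious. So it remains to prove the $H^1$ estimate for the energy solution. We keep $\Lambda$ as in Section \ref{s4}.

\subsection{Straightening of the field}

Flatten $\Gamma(0)$ by the map $y\mapsto(y_1+\hat\varphi(0,y'),y')$, and let $\hat h$ be the pull-back of $\hH(0,\cdot)$. Then $|\hat h_1|\ge\kappa/2$ in a strip around $y_1=0$. Let $\chi_0(y_1)$ be supported in this strip and equal to $1$ near $0$, and put $b=\chi_0\hat h/\hat h_1+(1-\chi_0)e_1$.

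The map $y\mapsto\exp(y_1b)(0,y')$, where $\exp$ denotes the flow, preserves $y_1$. Its gradient is a coefficient and has the same limit from both sides of $y_1=0$. We take for $\Phi_0$ the composition of the two maps. After moving a scalar factor from $B$ to $\lambda$, we have
\[
\Gamma=\{y_1=0\},\qquad B=e_1\quad\mbox{for }|y_1|<\delta_0
\]
with some $\delta_0>0$.

\subsection{Tangential and normal derivatives for a model problem}

Consider \eqref{red} with $B$ replaced by $e_1$ in the definition of $\cB$, all other coefficients being unchanged. Section \ref{s4} applies to this model problem. Let $\ff\in H^1$ vanish in the past. We call a quantity {\it controlled} if its $L^2$ norm at time $t$, taken on each side, is at most $C\|\ff\|_{H^1(\Omega_t)}$. By \eqref{est1} and \eqref{estt}, $Y$, $\eta_n$ and their time derivatives are controlled.

The operator $\cT$ now commutes with translations in $y'$. Let $\Delta$ be a difference quotient with step $\varepsilon$ in $y_j$, $j\ge2$. Then $\Delta\eta$ solves \eqref{abs} with
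\[
r_\Delta=\Delta r+(\Delta\cQ)\,\cT\eta(\cdot+\varepsilon e_j),\qquad
h_\Delta=\Delta(\ell(Y)+\ff_1)-\partial_t\bigl((\Delta M)\,\dot\eta(\cdot+\varepsilon e_j)\bigr).
\]
Lemma \ref{lgr} applies with $w_\Delta=(r_\Delta,\Delta S)$ and $\mathfrak g=C(\cN[\eta]+\cN[\dot\eta]+\|w\|+\|\nabla'\ff\|)$, uniformly in $\varepsilon$. Hence $\nabla'Y$ and $\nabla'\eta_n$ are controlled.

For the normal derivatives put $\Sigma=(\Sigma_0,\Sigma')=Q\cB\eta+r$ and define the matrix $\mathsf N$ by $\mathsf Nu=(u_1,u)$, $u\in\R^d$. On each side, the first equation in \eqref{red} shows that $\nabla\Sigma_0+\partial_1\Sigma'$ is controlled. Hence so is $\partial_1\mathsf N^T\Sigma=\partial_1(\Sigma_0e_1+\Sigma')$. Let
\[
Z=(\eta,\ \dot\eta,\ \dv'\eta',\ \mathsf N^T\Sigma),\qquad\dv'\eta'=\sum_{j\ge2}\partial_j\eta_j .
\]
Since $\partial_1\eta$ is a component of $\cB\eta$, both $Z$ and $\partial_1Z$ are controlled.

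We have $\cB\eta=\mathsf N\partial_1\eta+(\dv'\eta',0)$, so $\mathsf N^TQ\mathsf N\,\partial_1\eta=\ell(w,Z)$. The matrix $\mathsf N^TQ\mathsf N$ is uniformly positive definite. Therefore $Y=\ell(w,Z)$, and the second equation in \eqref{red} becomes the ordinary differential equation
\[
\dot w=\ell(w,Z)+\ff_2 .
\]
By Duhamel's formula $\partial_1w$ is controlled, and then so is $\partial_1Y$.

Consequently the solution operator $\mathcal S_1:f\mapsto U=\ell(Y)$ of the model problem satisfies
\begin{equation}\label{volt}
\|\mathcal S_1f\|^2_{H^l(\Omega_t)}\le C\int_0^t\|f\|^2_{H^l(\Omega_{t'})}\,dt',\qquad l=0,1,
\end{equation}
and also $\|\eta_n\|_{H^1(\Gamma_T)}\le C\|f\|_{H^1(\Omega_T)}$.

\subsection{Return to the original problem}

Let $\chi(y_1)$ be supported in $|y_1|<\delta_0$ and equal to $1$ near $0$. If $(U,\varphi)$ is the energy solution, then $(\chi U,\varphi)$ is a weak solution with the source $\chi f+\cA(\nabla_x\chi)U$. Its reduced unknowns are supported where $B=e_1$. So they solve the model problem, and they form an energy solution of it by Lemma \ref{lbd}.

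The function $(1-\chi)U$ vanishes near $\Gamma$. Changing the coefficients there, we see that it solves a symmetric hyperbolic Cauchy problem in $\R^d$ with smooth bounded coefficients. Such a problem is uniquely solvable in $L^2$ and in $H^1$, and its solution operator $\mathcal S_2$ satisfies \eqref{volt}; see \cite[Chapter 2]{BS}. Thus
\[
U=\mathcal S_1\bigl(\chi f+\cA(\nabla_x\chi)U\bigr)+\mathcal S_2\bigl((1-\chi)f-\cA(\nabla_x\chi)U\bigr).
\]
By \eqref{volt} this Volterra equation has only one solution in $L^2$, and its Neumann series converges in $H^1$. Hence $\|U\|_{H^1}\le C\|f\|_{H^1}$, and the model problem gives the same bound for $\varphi$. Proposition \ref{pH1} and \eqref{lift} with $l=1$ complete the proof of Theorem \ref{t2}. \qed

\section{Necessity of the stability condition}\label{s6}

From now on $\Lambda=0$. We use two large parameters. The parameter $L$ is fixed first, and then $k\to\infty$; the symbol $o(\cdot)$ refers to this limit. The constants $c,C>0$ depend on neither parameter, while $c_L,C_L$ may depend on $L$.

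\subsection{Wave packets and approximate solutions}

\begin{lemma}\label{lwp}
Let $y^j\in\Gamma$ and $\omega_0(y^j)\to0$. After passing to a subsequence, the following holds. For $L\ge1$, $k\ge k_0(L)$ and $j\ge j(k)$ there is $\zeta\in C_0^\infty$, supported in $|y-y^j|\le CL/\sqrt k$, such that
\begin{equation}\label{wp}
c\le\|\zeta\|\le C,\qquad\|\cB\zeta\|\le C\sqrt k/L,\qquad\|\zeta_n\|^2\ge ck/L,
\end{equation}
and $\|\zeta\|_{H^l}\le C_{L,l}\,k^l$ for every $l$.
\end{lemma}

\begin{proof}
We may assume that either $B(y^j)\to0$, or $d=3$ and $|B(y^j)|\ge c$. Choose Cartesian coordinates with origin $y^j$ and $n(0)=e_1$.

In the first case take $j$ so large that $|B(0)|\le1/k$. Put $\zeta=k^{d/2}\zeta_0(ky)$, where $\zeta_0\in C_0^\infty$ is divergence free and equals $e_1$ near $0$. Then $\|\cB\zeta\|\le C$ and $\|\zeta_n\|^2\ge ck$.

In the second case take $j$ so large that $|B_n(0)|\le1/k$, and rotate the axes so that $B(0)=be_2+O(1/k)$ with $b\ge c$. Let $B'$ be the derivative of $B|_\Gamma$ at $0$ in the direction $e_2$. Set
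\[
z_2=\frac{\sqrt k\,y_2}L,\qquad z_i=k\Bigl(y_i-\frac{B_i'}{2b}\,y_2^2\Bigr)\quad(i=1,3),
\]
\[
\zeta=L^{-1/2}k^{5/4}\,(\partial_3\psi,\,0,\,-\partial_1\psi)(z),
\]
where $\psi\in C_0^\infty(\R^3)$ equals $z_3$ near $0$. Then $\dv\zeta=0$, and $\|\zeta\|$ is a positive constant.

On the support of $\zeta$ we have $|y_2|\le CL/\sqrt k$ and $|y_1|+|y_3|\le CL^2/k$. Since $B$ is Lipschitz, and smooth along $\Gamma$, it follows that $B=be_2+y_2B'+O(L^2/k)$ there. Hence $B\cdot\nabla z_i=O(L^2)$ for $i=1,3$, and $B\cdot\nabla z_2=O(\sqrt k/L)$. This gives the bound for $\cB\zeta$.

On the part of $\Gamma$ near $0$ where $|y_2|\le c/\sqrt k$ and $|y_3|\le c/k$, with $c$ small, $|z|$ is small and $\zeta_n\ge\frac12L^{-1/2}k^{5/4}$. This part has area at least $c^2k^{-3/2}$, which gives the bound for $\zeta_n$. The $H^l$ bounds are clear in both cases.
\end{proof}

The usual trace inequality also gives
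\begin{equation}\label{wp2}
\|\zeta\|_{L^2(\Gamma)}+k^{-1}\|\nabla\zeta\|_{L^2(\Gamma)}\le C_L\sqrt k .
\end{equation}
For a smooth function $\theta(t)$ vanishing near $t=0$ put
\[
\eta^a=\theta\zeta,\qquad r^a=\theta\bigl((\mathbf 1_{\Omega^+}\alpha\,n\cdot\zeta,\,0)-Q\cB\zeta\bigr),\qquad S^a=0 .
\]
By Green's formula, $\cT^*(\cQ\cT\eta^a+r^a)=-\theta\mathbf 1_{\Omega^+}\nabla(\alpha\,n\cdot\zeta)$. So $(\eta^a,w^a)$ is an energy solution of \eqref{red} with the source $(\ddot\theta M\zeta,0)+\mathcal R$, where
\begin{equation}\label{res}
\|\mathcal R(t)\|\le C(|\theta|+|\dot\theta|)\frac{\sqrt k}L+C_L\,k\,|\theta|\sup_{\operatorname{supp}\zeta}|\alpha(t,\cdot)| .
\end{equation}

Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(-\infty,1/2]$ and $\vartheta=1$ on $[1,\infty)$. When $\alpha<0$ we shall use
\begin{equation}\label{par}
\delta=\tfrac1{50},\quad\tau=k^{-1/2-2\delta},\quad t_2=k^{-1/2}\log^2k,\quad s=L^{-3/4}\sqrt k,\quad\theta(t)=(1+st)\,\vartheta(t/\tau).
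\end{equation}
For this choice $\ddot\theta$ is supported in $[0,\tau]$, and for large $k$
\begin{equation}\label{res2}
\int|\ddot\theta|\,dt\le\frac C\tau,\qquad\int_0^{3\tau}\|\mathcal R\|\,dt\le C\frac{\sqrt k}L .
\end{equation}
The role of the short force $\ddot\theta M\zeta$ is to bring the plasma close to the displacement $\zeta$ with velocity $s\zeta$.

\subsection{A lower bound for the growth}

In the next lemma $\eta$ may be a finite collection of fields, each solving \eqref{abs}. Norms and products are then taken in the Hilbert direct sum.

\begin{lemma}\label{lgrow}
Let $\eta,r,h$, depending on $L$ and $k$, be as in Lemma \ref{len} on $[0,t_2]$, with $\cN$ essentially bounded. Let $r$ be a component of a function $w$ with $w(0)=0$. Let $t_1\in[2\tau,3\tau]$ be a time at which $E$ and $I$ equal their continuous representatives. Suppose that for each $L$ and all large $k$:
\begin{itemize}
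\item[\rm(G1)] $\|\dot w\|\le Ck^\delta(\cN+\|w\|+1)$ on $[0,t_2]$, and $\|h\|$ obeys the same bound on $[t_1,t_2]$;
\item[\rm(G2)] $\cN\le C/\tau$ on $[0,t_1]$, and $\|\eta_n\|^2\le C\|\eta\|\,\|\cB\eta\|+Ck^{1+4\delta}(1+\|\eta\|^2)$ on $[t_1,t_2]$;
\item[\rm(G3)] there is a field $\zeta$ satisfying \eqref{wp} such that, at $t=t_1$, $\alpha\le-c$ on the support of $\zeta_n$ and
\[
\|\eta-\zeta\|=o(1),\qquad\|\dot\eta-s\zeta\|+\|\cT(\eta-\zeta)\|\le C\sqrt k/L .
\]
\end{itemize}
If $L$ is large enough, then $\|\eta(t_2)\|\ge\exp(c_L\log^2k)$ for all large $k$.
\end{lemma}

\begin{proof}
Let $\cN_*(t)$ be the essential supremum of $\cN$ on $[0,t]$, and let $\fm=\langle M\eta,\eta\rangle$. By (G1) and Gronwall's lemma,
\begin{equation}\label{wsmall}
\|w(t)\|\le Ck^\delta t_2(\cN_*(t)+1)\le k^{-1/3}(\cN_*(t)+1).
\end{equation}
In particular $\|r(t_1)\|=o(\sqrt k)$. At $t=t_1$, (G3) gives $c\le\fm\le C$ and
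\[
I\ge cs-C\frac{\sqrt k}L,\qquad
E\le Cs^2+C\frac k{L^2}+C\frac{\sqrt k}L\|\zeta_n\|-c\|\zeta_n\|^2\le k\bigl(CL^{-3/2}-cL^{-1}\bigr).
\]
Fix $L$ so large that $E(t_1)\le0$ and $I(t_1)\ge2c_L\sqrt k\,\fm(t_1)$.

Consider the maximal interval $[t_1,t_*]\subset[t_1,t_2]$ on which
\begin{equation}\label{boot}
I\ge c_L\sqrt k\,\fm,\qquad E\le k\,\fm .
\end{equation}
There $\fm'=2I+O(\fm)\ge c_L\sqrt k\,\fm$, so $\fm$ increases. From \eqref{NE}, (G2) and \eqref{wsmall} we get, after absorbing the small terms,
\[
\cN_*(t)^2\le Ck^{1+4\delta}\fm(t).
\]
By (G1), $\|h\|+\|\dot r\|\le Ck^{1/2+3\delta}\sqrt\fm$. Then \eqref{E} yields
\[
E(t)\le Ck^{1+5\delta}t_2\,\fm(t)\le k^{3/4}\fm(t).
\]
Also $\|r\|\cN+\|h\|\|\eta\|+|I|\le Ck^{3/4}\fm$, because $2/3+4\delta<3/4$. Since $I^2\le\fm\langle M\dot\eta,\dot\eta\rangle$, identity \eqref{I} gives
\[
\Bigl(\frac I\fm\Bigr)'\ge-\frac{E+\|r\|\cN+\|h\|\|\eta\|+C|I|}{\fm}\ge-Ck^{3/4}.
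\]
So $I/\fm$ decreases by at most $Ck^{3/4}t_2=o(\sqrt k)$. Both inequalities in \eqref{boot} are therefore strict at $t_*$, and $t_*=t_2$. Thus $\fm(t_2)\ge c\exp\bigl(c_L\sqrt k\,(t_2-t_1)\bigr)$, which proves the lemma.
\end{proof}

\subsection{End of the proof of Theorem \ref{t1}}

Suppose that (b) holds and \eqref{RT} fails. Then \eqref{est1} holds. Moreover, there are points $(t^j,y^j)$ with $\omega_0(y^j)\to0$ such that either $\alpha(t^j,y^j)\to0$ or $\alpha(t^j,y^j)\le-c$. Let $\zeta$ be given by Lemma \ref{lwp}.

{\it Case 1: $\alpha(t^j,y^j)\to0$.} Take $j$ so large that $|\alpha(t^j,y^j)|\le1/k$. Choose an interval $[t_0,t_0+2L/\sqrt k]\subset[0,T]$ containing $t^j$, and put $\theta=\vartheta((t-t_0)\sqrt k/L)$. On this interval $|\alpha|\le C_L/\sqrt k$ on the support of $\zeta$. By \eqref{res}, the time integral of the norm of the source of $\eta^a$ is at most $C\sqrt k/L+C_L$. In the second half of the interval $\eta^a=\zeta$, so \eqref{wp} and \eqref{est1} give
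\[
c\sqrt{k/L}\le C\sqrt k/L+C_L .
\]
This is false if $L$, and then $k$, is large.

{\it Case 2: $\alpha(t^j,y^j)\le-c$.} Choose an interval of length $t_2$ in $[0,T]$ containing $t^j$, and measure time from its left end. Take $\theta$ from \eqref{par}, and let $(\eta,w)$ be the energy solution with the source $(\ddot\theta M\zeta,0)$. By \eqref{est1} and \eqref{res2}, it vanishes before our interval and $\cN\le C/\tau$. So (G2) holds, and (G1) follows from \eqref{red}.

The difference $\eta-\eta^a$ has the source $-\mathcal R$. Hence $\cN[\eta-\eta^a]\le C\sqrt k/L$ almost everywhere on $[0,3\tau]$, and by integration $\|\eta-\eta^a\|=o(1)$ there. On $[2\tau,3\tau]$ we have $\theta=1+o(1)$ and $\dot\theta=s$. In view of \eqref{wp2}, (G3) holds for almost every $t_1\in[2\tau,3\tau]$. Lemma \ref{lgrow} now contradicts the bound $\cN\le C/\tau$.

The proof of Theorem \ref{t1} is complete. \qed

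\section{Nonexistence of solutions at a fold}\label{s7}

\subsection{Coordinates near a fold}

Let $d=3$ and let the origin be a fold. Choose a defining function $\varrho$ of $\Gamma$ such that $B\cdot\nabla_\Gamma(B\cdot\nabla\varrho)>0$ at $0$, and call $\{\varrho<0\}$ the inner side. Extend $B$ smoothly from the inner side and straighten this extension. By the Morse lemma with a parameter, there are smooth local coordinates in which we may take $\varrho=y_2^2-y_1$ and in which the extension is $\lambda_0e_2$, with $\lambda_0$ smooth and nonzero. The field $b=B/\lambda_0$ equals $e_2$ on the inner side. On the outer side it equals a smooth field $b^o$, with $b^o=e_2$ on $\Gamma$.

Since $b$ is only Lipschitz, its straightening needs some care. Put
\[
\Psi(y)=\exp(y_2b)(y_1,0,y_3).
\]
This is the identity on the inner side. Because $b\cdot\nabla\varrho=2y_2+O(\varrho)$, a trajectory moving away from $\{y_2=0\}$ stays on the outer side once it is there. So on the outer side $\Psi(y)=\Theta(y,\varsigma(y))$, where
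\[
\Theta(y,\varsigma)=\exp\bigl((y_2-\varsigma)b^o\bigr)(y_1,\varsigma,y_3),\qquad\varsigma(y)=\operatorname{sgn}(y_2)\sqrt{\max\{y_1,0\}} .
\]
The map $\Theta$ is smooth, and $\partial_\varsigma\Theta=0$ when $\varsigma^2=y_1$, since $b^o=e_2$ on $\Gamma$. Hence $\nabla\Psi=(\nabla_y\Theta)(y,\varsigma(y))$. This matrix is continuous and equals $I_3$ on $\Gamma$. On the outer side $\varsigma$ is independent of $y_3$ and locally independent of $y_2$. Therefore $\Psi$ is a local $C^1$ diffeomorphism, $\partial_2\Psi=b\circ\Psi$, and all the functions $\partial_3^i\nabla\Psi$ and $\partial_2\partial_3^i\nabla\Psi$ are bounded.

Include the preceding smooth change of variables in $\Psi$, and define $\tilde\eta$ by the Piola transform $\eta\circ\Psi=|\det\nabla\Psi|^{-1}\nabla\Psi\,\tilde\eta$. It preserves the divergence, up to the Jacobian factor, and the flux through $\Gamma$. Thus
\[
(\cB\eta)\circ\Psi=\mathsf E_1(\dv\tilde\eta,\partial_2\tilde\eta)+\mathsf E_0\tilde\eta
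\]
with $\mathsf E_1$ invertible. By \eqref{cont}, smooth test fields in the new variables are admissible. We take $\tilde r=|\det\nabla\Psi|\,\mathsf E_1^T(r+Q\mathsf E_0\tilde\eta)$ and drop the tildes. In a small box $O$ around $0$ the system keeps the form \eqref{red}, now with
\[
\Gamma=\{y_1=y_2^2\},\qquad\cB\eta=(\dv\eta,\partial_2\eta),\qquad\eta_n=\eta_1-2y_2\eta_2,
\]
and with the measure $dy_2\,dy_3$ on $\Gamma$. The new $M$ and $Q$ are positive definite, and the new $\alpha$ is a positive multiple of the old one. All the new coefficients are bounded together with their derivatives of every order in $(t,y_3)$. No other derivatives will be needed. What we have gained is that $\cT$ commutes with translations in $y_3$.

For $\eta\in C_0^\infty(O)$ we have
\begin{equation}\label{tr}
\|\eta_n\|^2\le C\|\eta\|\bigl(\|\eta\|+\|\cB\eta\|+\|\partial_3\eta\|\bigr).
\end{equation}
Indeed, $\int_\Gamma\eta_1^2\le2\|\eta_1\|\|\partial_1\eta_1\|$ and $\partial_1\eta_1=\dv\eta-\partial_2\eta_2-\partial_3\eta_3$, while
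$2\int_\Gamma y_2^2\eta_2^2=\int_{y_1>y_2^2}\partial_2(y_2\eta_2^2)$.
By mollification, every $\eta$ with compact support in $O$ and $\eta,\cB\eta,\partial_3\eta\in L^2$ belongs to $\cV$ and satisfies \eqref{tr}.

\begin{proposition}\label{pfold}
If $d=3$, $\Gamma$ is compact, and all zeros of $B_n$ are folds, then $\cV=\cV_{\max}$.
\end{proposition}

\begin{proof}
By a partition of unity and Lemma \ref{lbd}, it suffices to consider $\eta\in\cV_{\max}$ supported in a box $O$ as above. Its mollifications in $y_3$ converge in $\cV_{\max}$. Each of them is a limit of fields that are smooth in the new coordinates, and these belong to $\cV$ by \eqref{cont}.
\end{proof}

\subsection{Localization in space and frequency}

Let $\varkappa=k^{1+\delta}$ and $z=(t,y_3)$. By a {\it localizer} we mean an operator
\[
Pu(z)=\int\varkappa^2\psi(\varkappa z')\,(\chi u)(z-z')\,dz',\qquad\psi\in C_0^\infty\bigl((0,1)\times(-1,1)\bigr),\quad\chi\in C_0^\infty(O),
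\]
with $\psi$ and $\chi$ independent of $k$. It acts on functions in $O$ and on $\Gamma$, uses only the past of $u$, and satisfies $\sup_t\|Pu\|\le C\varkappa^{1/2}\|u\|_{L^2_tL^2}$. Localizers have the following properties.
\begin{itemize}
\item[(L1)] $\varkappa^{-1}\partial_tP$ and $\varkappa^{-1}\partial_3P$ are localizers.
\item[(L2)] $[P,\cT]$ and $[P,\cT^*]$ are matrices of localizers, with $\nabla\chi$ in place of $\chi$ and no boundary part.
\item[(L3)] Let $A$ be a coefficient and $N\ge1$. Then $[P,A]u$ and $\partial_t[P,A]u$ are finite sums of terms $A'P'u$, with $P'$ a localizer and $A'$ bounded uniformly in $k$, plus a remainder of norm at most $C\varkappa^{1-N}\|u\|_{L^2_tL^2}$ at each time.
\end{itemize}
To prove (L3), expand $A(z-z')-A(z)$ in $z'$ to order $N$. The term of order $i\ge1$ is $\varkappa^{-i}$ times a sum of terms $A'P'u$, and by (L1) a time derivative costs one factor $\varkappa$. The kernel of the remainder and its time derivative are $O(\varkappa^{2-N})$ on a set of area $O(\varkappa^{-2})$.

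Fix $p_*\ge1$, and let $(\eta,w)$ be a weak solution of \eqref{red} on $[0,T']$ with
\begin{equation}\label{poly}
\|(Y,\eta_n)\|_{L^2(0,T';L^2)}\le k^{p_*}.
\end{equation}
For large $k$, the field $P\eta$ is smooth in $t$ with values in $\cV$, by the statement following \eqref{tr}. It solves \eqref{abs} with
\begin{align*}
r^P&=Pr+[P,\cQ]\cT\eta+\cQ[P,\cT]\eta,\\
h^P&=P(\ell(Y)+\ff_1)-\partial_t[P,M]\dot\eta-[P,\cT^*](\cQ\cT\eta+r).
\end{align*}
Put $w^P=(r^P,Pw)$. Use (L1)--(L3) with $N\ge p_*+1$, and write $P'\cT\eta=\cT P'\eta+[P',\cT]\eta$. We find a finite set $\mathcal D(P)$ of localizers, independent of $k$ and of the solution, such that
\begin{gather*}
\|h^P-P\ff_1\|+\|\dot w^P\|\le C\|P\ff_2\|+C\sum_{P'\in\mathcal D(P)}\bigl(\cN[P'\eta]+\|P'w\|\bigr)+C,\\
\|\partial_3P\eta\|\le\varkappa\sum_{P'\in\mathcal D(P)}\|P'\eta\| .
\end{gather*}
By \eqref{poly}, each term in these sums is at most $Ck^{p_*+1}$.

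Let $P_0$ be a localizer with $\int\psi=1$ and $\chi=1$ near $0$. Set $\mathcal P_0=\{P_0\}$ and $\mathcal P_{i+1}=\bigcup_{P\in\mathcal P_i}\mathcal D(P)$, and fix an integer $i_0$ with $\delta i_0\ge p_*+3$. In the manner of \cite{Miz}, we form the finite collection
\[
\bet=\bigl(k^{-\delta i}P\eta\bigr)_{0\le i\le i_0,\ P\in\mathcal P_i}.
\]
With the same weights we form $\mathbf r,\mathbf w,\mathbf h,\mathbf f_1,\mathbf f_2$ from $r^P,w^P,h^P,P\ff_1,P\ff_2$. For $i<i_0$ the sums over $\mathcal D(P)$ are bounded by the collection itself, at the cost of a factor $k^\delta$. For $i=i_0$ their weighted contribution is $O(1)$. Using \eqref{tr}, we conclude that $\bet$ solves \eqref{abs} with
\begin{gather}
\|\mathbf h-\mathbf f_1\|+\|\dot{\mathbf w}\|\le C\|\mathbf f_2\|+Ck^\delta\bigl(\cN[\bet]+\|\mathbf w\|+1\bigr),\label{m1}\\
\|\bet_n\|^2\le C\|\bet\|\bigl(\|\cB\bet\|+k^{1+2\delta}\|\bet\|+1\bigr),\qquad\cN[\bet]\le Ck^{p_*+1}.\label{m2}
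\end{gather}

\subsection{Proof of Theorem \ref{t3}}

It suffices to show that, for each fixed $T'$, the set of $f\in\mathcal F$ admitting a weak solution on $[0,T']$ is meagre. The pairs formed by $f$ and a weak solution $(Y,\eta_n)$ make up a closed subspace of $\mathcal F\times L^2$. Suppose that its projection to $\mathcal F$ is not meagre. A continuous linear map between Fr\'echet spaces with nonmeagre range is surjective and open \cite[Theorem 2.11]{Rudin}. So there are $l$ and $C$ such that each $f\in\mathcal F$ has a weak solution with
\[
\|(Y,\eta_n)\|_{L^2(0,T';L^2)}\le C\|f\|_{H^l(\Omega_T)} .
\]

Apply Lemma \ref{lwp} at the fold, in the original Lagrangian coordinates, and take $\theta$ from \eqref{par}. The source $\ff=(\ddot\theta M\zeta,0)$ corresponds to $f=(0,\ddot\theta\hat\rho G\zeta,0,0)\in\mathcal F$, and $\|f\|_{H^l}\le C_Lk^{l+2}$. Let $\eta$ be the weak solution just described. The difference $\eta^b=\eta-\eta^a$ is a weak solution with the source $-\mathcal R$.

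Now pass to the coordinates in $O$. For large $k$, both $\eta$ and $\eta^b$ satisfy \eqref{poly} with $p_*=l+3$. The transformed packet still satisfies \eqref{wp}, and by Lemma \ref{lwp} and \eqref{wp2}
\begin{equation}\label{wp3}
\|\zeta_n\|\le C_L\sqrt k,\qquad\|\partial_3\zeta\|\le C_Lk,\qquad\|\partial_3\zeta_n\|\le C_Lk^{3/2}.
\end{equation}
We check the hypotheses of Lemma \ref{lgrow} for $\bet=\bet^a+\bet^b$, with $t_1=2\tau$.

First consider $\bet^b$, and let $\cN_b$ be the maximum of $\cN[\bet^b]$ on $[0,t_1]$. Since $k^\delta t_1\to0$, \eqref{m1}, \eqref{res2} and Gronwall's lemma give
\[
\sup_{[0,t_1]}\|\mathbf w^b\|+\int_0^{t_1}\bigl(\|\mathbf h^b\|+\|\dot{\mathbf w}^b\|\bigr)dt\le o(1)\,\cN_b+C\sqrt k/L .
\]
By \eqref{E}, the energy of $\bet^b$ on $[0,t_1]$ is at most $o(1)\cN_b^2+C\cN_b\sqrt k/L$. Further, $\|\bet^b\|\le t_1\cN_b$ and $k^{1+2\delta}t_1^2\to0$. So \eqref{m2} gives $\|\bet^b_n\|^2\le o(1)(\cN_b^2+1)$. Inserting these bounds in \eqref{NE}, we obtain
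\begin{equation}\label{Nb}
\cN_b\le C\sqrt k/L,\qquad\|\bet^b(t_1)\|=o(1).
\end{equation}

Next consider $\bet^a$. On $[0,t_1]$ we have $\cN[\bet^a]\le C/\tau$. At $t=t_1$ the localizers involve only times at which $\eta^a=(1+st)\zeta$. Since $k/\varkappa\to0$ and $st_1\to0$, \eqref{wp} and \eqref{wp3} give at this time
\[
\|P_0\eta^a-\zeta\|=o(1),\qquad\|P_0\dot\eta^a-s\zeta\|+\|P_0\eta^a_n-\zeta_n\|=o(\sqrt k),\qquad\|\cB P_0\eta^a\|\le C\sqrt k/L .
\]
The other components of $\bet^a$ carry a factor $k^{-\delta}$ or smaller. At $t=t_1$ they contribute $o(1)$ to $\|\bet^a\|$ and $o(\sqrt k)$ to $\cN[\bet^a]$.

Together with \eqref{Nb}, this proves the first bound in (G2). It also proves (G3) for the collection $(\zeta,0,\dots,0)$, because $\alpha\le-c$ near the fold for small $t$. The second bound in (G2) follows from \eqref{m2}. Finally, (G1) follows from \eqref{m1}, because $\mathbf f_2=0$ and $\mathbf f_1$ vanishes for $t\ge t_1$.

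For a suitable $L$, Lemma \ref{lgrow} gives $\|\bet(t_2)\|\ge\exp(c_L\log^2k)$. For large $k$ this contradicts the bound $\cN[\bet]\le Ck^{p_*+1}$ in \eqref{m2}. Theorem \ref{t3} is proved. \qed

\end{document}
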